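\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{palatino}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\okf}{\mathbb{K}_{\mathrm{orb}}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Torsion in full orbifold $K$-theory: an elementary proof]{An elementary proof of the torsion theorem\\ for the full orbifold $K$-theory\\ of abelian symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}


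\begin{abstract}
Goldin, Harada, and Holm gave conditions under which the {\bf integral full orbifold $K$-theory} of a symplectic quotient by a torus is free of additive torsion. We give a short proof of their theorem that uses neither a symplectic normal form nor the theorems of Morse-Bott theory. Near the critical set of a moment map component on a level set, the torus action itself supplies a linear vector field along which that component increases. The resulting flow cuts the level set into complex vector bundles and a collar, and this one decomposition serves for all twisted sectors. One of the original hypotheses turns out to be unnecessary.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The aim of this note is to give an elementary proof of the theorem of Goldin, Harada, and Holm \cite{GHH} on additive torsion in the {\bf integral full orbifold $K$-theory} of an {\bf abelian symplectic quotient}. Their theorem applies to symplectic toric orbifolds and to certain circle quotients of GKM spaces. It belongs to a line of results that includes Frankel's on K\"ahler manifolds \cite{Fra59}, Kawasaki's on weighted projective spaces \cite{Kaw73}, and Hua's on toric stacks \cite{Hua09}.

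Let $T$ be a compact torus and $(M,\omega,\Phi)$ a Hamiltonian $T$-space. For $\lambda\in\t$ we write $\lambda^\sharp$ for the vector field that $\lambda$ generates and $\Phi^\lambda:=\langle\Phi,\lambda\rangle$. Thus $\Phi$ is $T$-invariant and $d\Phi^\lambda=\omega(\lambda^\sharp,\cdot)$. Fix a subtorus $H\subseteq T$, with induced moment map $\Phi_H:M\to\h^*$, and a regular value $\eta$ of $\Phi_H$. Put
\[
Z:=\Phi_H^{-1}(\eta),\qquad \mathfrak X:=[Z/H].
\]
The full orbifold $K$-theory of \cite{JKK07} has an integral lift \cite{GHHK11}, whose additive group is
\begin{equation}\label{eq:okf}
\okf(\mathfrak X)=\bigoplus_{t\in H}K^0_H(Z^t).
\end{equation}
Here $Z^t$ is the fixed set of $t$, and $K^*_H$ is equivariant $K$-theory \cite{Seg68}, taken in its homotopy-invariant (representable) form on noncompact spaces. We can now state the theorem.

\begin{theorem}[{\cite[Theorem 1.1]{GHH}}]\label{thm:main}
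Let $\xi\in\t$ and $f:=\Phi^\xi|_Z$. Assume that
\begin{enumerate}
\item $f$ is proper and bounded below;
\item $\Crit(f|_{Z^t})$ has finitely many connected components for every $t\in H$; and
\item for each such component $C$, the group $K^0_H(C)$ is torsion-free and $K^1_H(C)=0$.
\end{enumerate}
Then $\okf(\mathfrak X)$ is torsion-free, and $K^1_H(Z^t)=0$ for all $t\in H$.
\end{theorem}

In \cite{GHH} it is also assumed that $H$ lies in the closure of $\exp(\R\xi)$. We do not need this.

The original proof first shows that $f$ is a Morse-Bott function, using the local normal form of \cite{HNP94} and a count of stabilizer dimensions. It then applies equivariant Morse-Bott theory to each $Z^t$, viewed as a level set in $M^t$. The Morse-Bott property has since been proved in greater generality by Holm and Matsumura \cite{HM12} and by Lin and Sjamaar \cite{LS19}. The quickest route to it that we know is older: in his proof of the convexity theorem, Atiyah \cite{Ati82} deduces it from the corresponding property on $M$ by Lagrange multipliers (see also \cite[Lemma 4.4]{Nit07}). After any of these arguments, one still needs the equivariant Morse-Bott lemma and handle attachment theorem \cite{Was69}, as well as a $K$-orientation of the negative normal bundles.

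Our proof bypasses this chain. We borrow Atiyah's multiplier, but we compute no Hessian and never put $\omega$ or $f$ into a normal form. We linearize only the group action, which an invariant tubular neighborhood does. If $A$ is the linearized action along the critical set and $J$ is a compatible almost complex structure, Hamilton's equation gives
\[
df(JAv)=\omega(Av,JAv)>0
\]
for small nonzero normal vectors $v$. This inequality replaces the Morse-Bott theory: the flow of $JAv$ is complex linear, so its stable set is visibly a complex vector bundle. In Section~\ref{sec:filtration} we use it to filter $Z$. In Section~\ref{sec:main} we take $t$-fixed points of the filtration and read off the theorem.

The other ideas are classical. Gradient-like vector fields that are linear near the critical points are used in \cite[\S3]{Mil65}, where they come from the Morse lemma. The filtration is a topological analogue of the Bia{\l}ynicki-Birula decomposition \cite{BB73}. The closing exact sequence argument is the one in \cite{GHH}.

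\section{A linear flow and a filtration on level sets of moment maps}\label{sec:filtration}

Throughout this section, $f$ is proper and bounded below, and $F:=\Crit(f)$ has finitely many components. Choose a $T$-invariant almost complex structure $J$ on $M$ such that $\omega(\cdot,J\cdot)$ is a Riemannian metric, and give $Z$ the induced metric. We use two standard facts about a compact group acting by isometries \cite[Chapter VI]{Bre72}. Each component of the fixed set is a closed submanifold, whose tangent vectors are the fixed vectors. Also, the exponential map identifies a small disc bundle in the normal bundle of a compact invariant submanifold equivariantly with a neighborhood of it, which we call a {\bf tube}.\footnote{Submanifolds may have components of different dimensions, and the rank of a vector bundle is only locally constant.}

We start with the only step that involves symplectic geometry.

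\begin{lemma}\label{lemma:linear}
The set $F$ is a compact $T$-invariant submanifold of $Z$. Its normal bundle $N$ in $Z$ is a Hermitian $T$-vector bundle with an invertible, equivariant, Hermitian endomorphism $B$ such that, in a sufficiently thin tube,
\[
df_v(Bv)>0\qquad\text{for all } v\neq0 .
\]
Here $Bv$ is regarded as a vector at $v$ tangent to the fiber.
\end{lemma}

\begin{proof}
Let $p\in F$. By the Lagrange multiplier rule, $d\Phi^\xi_p=d\Phi^\zeta_p$ for some $\zeta\in\h$. Put $\lambda:=\xi-\zeta$. Then $\lambda^\sharp$ vanishes at $p$, and since $\Phi^\zeta$ is constant on $Z$,
\begin{equation}\label{eq:hamilton}
df=\omega(\lambda^\sharp,\cdot)\quad\text{on }\TT Z.
\end{equation}
The zeros of $\lambda^\sharp$ in $Z$ are the fixed points of the torus $\overline{\exp(\R\lambda)}$. Let $C$ be the component of this set that contains $p$. It is a closed $T$-invariant submanifold, and it lies in $F$ by \eqref{eq:hamilton}. So $f$ is constant on $C$, and $C$ is compact.

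On $\TT M|_C$ the element $\exp(s\lambda)$ acts as $e^{sA}$, where $A$ is skew-Hermitian and commutes with $T$. Hence $\TT M|_C$ is the orthogonal sum $\ker A\oplus\im A$, and $\TT C=\ker A\cap \TT Z$. Invariance of $\Phi_H$ gives $d\Phi_H\circ A=0$, that is, $\im A\subseteq \TT Z$. The normal bundle of $C$ in $Z$ is therefore the complex bundle $\im A$. On it, $B:=JA$ is invertible, equivariant, and Hermitian.

In a tube around $C$ we have $\lambda^\sharp(v)=Av$, so \eqref{eq:hamilton} gives
\[
df_v(Bv)=\omega_v(Av,JAv).
\]
The quadratic form $u\mapsto\omega_v(u,Ju)$ on the fiber through $v$ equals $|u|^2$ when $v=0$. As $C$ is compact, it remains positive definite throughout a thin tube, and this proves the inequality. In particular, the tube meets $F$ only in $C$. Thus $C$ is the component of $F$ through $p$, and we have described each of the finitely many components.
\end{proof}

We now extend the linear vector field to $Z$. Take an invariant smooth function $\rho:Z\to[0,1]$ with compact support in the tube of Lemma~\ref{lemma:linear}, equal to $1$ on a thinner open tube $U=\{|v|<\varepsilon\}$, and set
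\[
V:=\rho\cdot Bv+(1-\rho)\,\frac{\nabla f}{1+|\nabla f|^2}.
\]
This vector field is $T$-invariant, equals $Bv$ on $U$, and satisfies $df(V)>0$ off $F$. Since $df(V)$ is bounded and $f$ is proper, $V$ has a complete flow $\phi_s$.

Let $c_1<\dots<c_\ell$ be the critical values of $f$, and fix $b>c_\ell$. Put $F_j:=F\cap f^{-1}(c_j)$, and let $E_j\subseteq N|_{F_j}$ be the sum of the negative eigenspaces of $B$. Because $B$ is invertible, $E_j$ is a complex $T$-vector bundle over $F_j$. Finally, define compact $T$-invariant sets $\emptyset=L_0\subseteq L_1\subseteq\dots\subseteq L_{\ell+1}$ by
\[
L_j:=\{z\in Z: f(\phi_sz)\le c_j\text{ for all }s\ge0\}\quad(1\le j\le\ell),
\qquad L_{\ell+1}:=\{f\le b\}.
\]

\begin{proposition}\label{prop:filtration}
There are $T$-equivariant homeomorphisms
\[
L_j\setminus L_{j-1}\cong E_j\quad(1\le j\le\ell),\qquad
L_{\ell+1}\setminus L_\ell\cong f^{-1}(b)\times(-\infty,0],
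\]
and $L_{\ell+1}$ is an equivariant deformation retract of $Z$.
\end{proposition}

\begin{proof}
The function $s\mapsto f(\phi_sz)$ is nondecreasing. Any finite limit $c$ of it as $s\to\pm\infty$ is a critical value, since otherwise $df(V)$ would have a positive lower bound on a compact set $f^{-1}[c-\delta,c+\delta]$.

Along a trajectory outside $L_\ell$, therefore, $f$ increases from a critical value to $+\infty$. Such a trajectory crosses $f^{-1}(b)$ exactly once, and transversally. So the flow identifies $Z\setminus L_\ell$ with $f^{-1}(b)\times\R$, and $\{f\ge b\}$ with $f^{-1}(b)\times[0,\infty)$. This gives the last two assertions.

For $j\le\ell$, the set $W:=L_j\setminus L_{j-1}$ consists of the points $z$ with $f(\phi_sz)\to c_j$ as $s\to+\infty$. As $\delta\searrow0$, the compact sets $L_j\cap\{f\ge c_j-\delta\}$ decrease to $F_j$. So for small $\delta>0$ the set
\[
W':=W\cap\{f>c_j-\delta\}
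\]
lies in $U$, where the flow is $e^{sB}$. The forward trajectory of a point $v\in W'$ stays in $W'$, so $e^{sB}v$ is bounded for $s\geq0$, and hence $v\in E_j$. Conversely, a point of $E_j\cap U$ flows within $U$ towards $F_j$, so it lies in $W$. Thus
\[
W'=E_j\cap U\cap\{f>c_j-\delta\}
\]
is open in both $W$ and $E_j$. The flows $\phi_s$ on $W$ and $e^{sB}$ on $E_j$ agree on $W'$ for $s\ge0$, and every trajectory of either one eventually enters $W'$ and remains there. Consequently
\[
v\mapsto\phi_{-s}(e^{sB}v)\qquad\text{and}\qquad z\mapsto e^{-sB}(\phi_sz)\qquad(s\gg0)
\]
are independent of $s$. They are mutually inverse equivariant maps between $E_j$ and $W$, and they are continuous because one $s$ works on a neighborhood of any given point.
\end{proof}

\section{The proof of the main theorem and a corollary}\label{sec:main}

For a locally compact $H$-space $W$, let $K^*_{H,c}(W)$ be the reduced equivariant $K$-theory of its one-point compactification. Besides homotopy invariance, we need two facts from \cite[\S\S2--3]{Seg68}. First, a compact $H$-space $Y$ with a closed invariant subset $Y'$ has a $2$-periodic exact sequence
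\begin{equation}\label{eq:LES}
\cdots\to K^{i-1}_H(Y')\to K^i_{H,c}(Y\setminus Y')\to K^i_H(Y)\to K^i_H(Y')\to\cdots.
\end{equation}
Second, a complex $H$-vector bundle $E$ over a compact $H$-space $Y$ has a Thom isomorphism $K^i_{H,c}(E)\cong K^i_H(Y)$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We may assume $Z\ne\emptyset$. Hypothesis (1), and hypothesis (2) for the identity element, put us in the setting of Section~\ref{sec:filtration}. Fix $t\in H$. The invariant vector field $V$ is tangent to $Z^t$, and $df(V)>0$ off $F$, so $\Crit(f|_{Z^t})=F^t$. Each $F_j^t$ is thus a finite disjoint union of components to which hypothesis (3) applies.

Now take $t$-fixed points in Proposition~\ref{prop:filtration}. For $j\le\ell$, the difference $L_j^t\setminus L_{j-1}^t$ is the complex $H$-vector bundle $E_j^t$ over $F_j^t$, so its groups $K^i_{H,c}$ are $K^i_H(F_j^t)$. For $j=\ell+1$ these groups vanish, since the one-point compactification of $f^{-1}(b)^t\times(-\infty,0]$ is a cone. In both cases $K^0_{H,c}$ is torsion-free and $K^1_{H,c}=0$.

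By \eqref{eq:LES} and induction on $j$, we get $K^1_H(L_j^t)=0$ and exact sequences
\begin{equation}\label{eq:SES}
0\to K^0_{H,c}(L_j^t\setminus L_{j-1}^t)\to K^0_H(L_j^t)\to K^0_H(L_{j-1}^t)\to0.
\end{equation}
An extension of torsion-free groups is torsion-free, so every $K^0_H(L_j^t)$ is torsion-free. Since $Z^t$ deformation retracts equivariantly onto $L_{\ell+1}^t$, the theorem follows from \eqref{eq:okf}.
\end{proof}

\begin{remark}
The Thom isomorphism in $K$-theory requires more of a real vector bundle than even rank. Here the bundles are complex by construction, so no separate orientation argument is needed. Nor do the critical components have to lie on distinct levels of $f$.
\end{remark}

The case of isolated critical orbits is the one that \cite{GHH} applies to toric orbifolds and GKM spaces. It follows at once.

\begin{corollary}\label{cor:iso}
Suppose that $f$ is proper and bounded below, and that $\Crit(f)$ is a union of finitely many distinct orbits $H/\Gamma_1,\dots,H/\Gamma_m$. Then $\okf(\mathfrak X)$ is a free abelian group of rank $\sum_k|\Gamma_k|^2$.
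\end{corollary}

\begin{proof}
The groups $\Gamma_k$ are finite because $\eta$ is a regular value. As above, $\Crit(f|_{Z^t})=F^t$, which is the union of the orbits with $t\in\Gamma_k$. Now $K^1_H(H/\Gamma_k)=0$, and $K^0_H(H/\Gamma_k)$ is the representation ring of $\Gamma_k$, which is free of rank $|\Gamma_k|$. So the hypotheses of Theorem~\ref{thm:main} hold and the sequences \eqref{eq:SES} split. The $k$th orbit contributes rank $|\Gamma_k|$ to each of $|\Gamma_k|$ summands of \eqref{eq:okf}.
\end{proof}

\begin{example}
Let $H$ be the circle in the standard torus of $\C^n$ with positive weights $a_1,\dots,a_n$ having no common factor. Then $Z=\{\sum a_k|z_k|^2=1\}$ presents a weighted projective space. Take $f=\sum\xi_k|z_k|^2$ with the ratios $\xi_k/a_k$ distinct. The multiplier equations $(\xi_k-\zeta a_k)z_k=0$ show that $\Crit(f)$ consists of the $n$ coordinate circles, whose stabilizers have orders $a_1,\dots,a_n$. Hence $\okf(\mathfrak X)$ is free of rank $a_1^2+\dots+a_n^2$. The absence of torsion in this case was proved in \cite{GHHK11}.
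\end{example}

\end{document}
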